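\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\de}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sn}{\mathbb{S}_{ns}}
\newcommand{\Sc}{\mathbb{S}_{c}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Cahn-Hilliard-Navier-Stokes equations]{Existence and nonexistence for the stationary compressible Cahn-Hilliard-Navier-Stokes equations with small adiabatic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

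\begin{abstract}
We study the stationary Cahn-Hilliard-Navier-Stokes equations for a compressible mixture in a bounded three-dimensional domain with no-slip boundary. Weak solutions were known for adiabatic exponents $\g>4/3$ when the mixing potential is bounded, and for $\g>5/3$ ($\g>3/2$ for curl-free forces) when it is logarithmic. For singular potentials, including the logarithmic one, we prove existence for $\g\ge 8/7$ and arbitrary bounded forces. If the force per unit mass is curl-free, or Lipschitz near the boundary, we reach every $\g>1$, with the mass balances written in flux form. For bounded potentials the existence theorem does not extend to all $\g>1$: under conservative forces a solution with bounded concentration always exists if $\g>6/5$, while for each $\g<6/5$ there are smooth data with no such solution.
\end{abstract}

\maketitle

\section{Introduction}

The steady motion of a compressible binary mixture with a diffuse interface in a bounded domain $\om\subset\R^3$ is modelled by
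\begin{equation}\label{sys}
\left\{\begin{aligned}
&\div(\rho u)=0,\\
&\div(\rho u\otimes u)=\div(\Sn+\Sc-p\I)+\rho g_1+g_2,\\
&\div(\rho uc)=\Delta\mu,\\
&-\Delta c=\rho w,\qquad w:=\mu-\p_cf(\rho,c).
\end{aligned}\right.
\end{equation}
This is the stationary form of the system of Abels and Feireisl \cite{AF}, a variant of the model of Lowengrub and Truskinovsky \cite{LT}. The unknowns are the density $\rho$, the velocity $u$, the concentration difference $c$ and the chemical potential $\mu$. The viscous and capillary stresses are
\[
\Sn=\lambda_1(\na u+(\na u)^\top)+\lambda_2\div u\,\I,\qquad
\Sc=-\na c\otimes\na c+\tfrac12|\na c|^2\I,
\]
where $\lambda_1>0$ and $2\lambda_1+3\lambda_2\ge0$. The free energy and the pressure $p=\rho^2\p_\rho f$ are
\begin{equation}\label{f}
f=\rho^{\g-1}+H_1(c)\ln\rho+H_2(c)+F(c),\qquad p=(\g-1)\rho^\g+H_1(c)\rho,
\end{equation}
with $\g>1$. We impose
\begin{equation}\label{bc}
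u=0,\quad \p_\nu c=\p_\nu\mu=0\ \text{ on }\p\om,\qquad \int_\om\rho=m_1>0,\quad\int_\om\rho c=m_2,
\end{equation}
where $\nu$ is the outer normal. Throughout the paper,
\begin{equation}\label{H}
H_i\in C^1(\R),\qquad |H_i|+|H_i'|\le\overline H\quad(i=1,2),\qquad H_1\ge0 .
\end{equation}
The sign condition makes $p$ increasing in $\rho$; the proofs in \cite{LW1} are also carried out for positive $H_1$. We call the potential \emph{bounded} if $F\equiv0$, and \emph{singular} if
\begin{equation}\label{F}
F\in C^2(-1,1),\qquad F''\ge0,\qquad \lim_{c\to\pm1}F'(c)=\pm\infty .
\end{equation}
The logarithmic (Flory-Huggins) potential is singular, its concave part being included in $H_2$.

For a single fluid, the existence theory started with Lions \cite{Lions}. It was extended by Novo and Novotn\'y \cite{NN}, by Frehse, Steinhauer and Weigant \cite{FSW}, and by Jiang and Zhou \cite{JZ}. Plotnikov and Weigant \cite{PW} reached all $\g>1$ under the no-slip condition. For \eqref{sys} with a bounded potential, Liang and Wang \cite{LW1} proved existence for $\g>2$, and for $\g>\frac53$ if $\na\times g_1=0$. In \cite{LW2} they obtained $\g>\frac43$, with $g_2=0$. The logarithmic potential was treated recently by Liang, Liu, Shuai and Wang \cite{LLSW}, after the work of Basari\'c and Giorgini \cite{BG} on the evolution problem. The theorem of \cite{LLSW} is stated for constant $H_1$ and $\g>\frac53$, or $\g>\frac32$ if $\na\times g_1=0$, and the extension to smaller $\g$ is raised there as a problem. Note that if $H_1'(m_2/m_1)=0$, then the choice $c\equiv m_2/m_1$ reduces \eqref{sys} to the single fluid. Nonconstant $H_1$ is therefore the essential case.

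We ask whether the mixture, like the single fluid, has steady states for all $\g>1$. The answer depends on the potential.

We write $\int$ for $\int_\om$, $\|\cdot\|_r$ for the norm of $L^r(\om)$, $r'=r/(r-1)$, and $(v)_\om$ for the mean of $v$. Integrands are extended by zero outside $\om$, and $\rho w=0$ on $\{\rho=0\}$ by convention.

\begin{definition}\label{def}
Let $0\le\rho\in L^\g(\om)$, $u\in H_0^1(\om,\R^3)$ and $\mu,c\in H^1(\om)$, with $\rho|u|^2\in L^1_{loc}(\om)$ and $\rho c,\rho w\in L^1(\om)$. For a singular potential we also require $|c|\le1$, and $|c|<1$ a.e.\ on $\{\rho>0\}$. We call $(\rho,u,\mu,c)$ a \emph{weak solution} of \eqref{sys}--\eqref{bc} if the following hold.

(i) The integral constraints in \eqref{bc} are satisfied, and for all $\xi\in C_0^\infty(\om,\R^3)$ and $\phi\in C^\infty(\overline\om)$,
\begin{gather}
\int(\rho u\otimes u+p\I-\Sn-\Sc):\na\xi=-\int(\rho g_1+g_2)\cdot\xi,\label{mom}\\
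\int\na c\cdot\na\phi=\int\rho w\phi.\label{chem}
\end{gather}

(ii) $\div(b(\rho)u)+(\rho b'(\rho)-b(\rho))\div u=0$ in $\mathcal D'(\R^3)$ for every $b\in C^1([0,\infty))$ that is constant for large arguments.

(iii) The fluxes $j=\rho u$ and $j=\rho cu-\na\mu$ belong to $L^1(\om)$, and $\int j\cdot\na\phi=0$ for all $\phi\in C^\infty(\overline\om)$.

(iv) $\displaystyle\int\big(\lambda_1|\na u|^2+(\lambda_1+\lambda_2)(\div u)^2+|\na\mu|^2\big)\le\int(\rho g_1+g_2)\cdot u$.
\end{definition}

This is the definition of \cite{LW1} without its extra integrability requirements, which include $\rho\in L^q(\om)$ for some $q>\frac32$.

For $\g$ very close to $1$ we do not know that $\rho u$ is integrable up to $\p\om$. However, on almost every plane $\{x_i=a\}$ we have $\rho\in L^\g$ and $u\in H^1(\R^2)$. If $c$ is bounded, both fluxes are integrable on such a plane. Hence the net flux out of the octant $\{x:x_i<y_i,\ i=1,2,3\}$,
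\[
\mathcal F[j](y)=\sum_{i=1}^3\int_{\{x_i=y_i,\ x_l<y_l\text{ for }l\ne i\}}j_i\,dS,
\]
is defined for a.e.\ $y\in\R^3$. We speak of a \emph{weak solution in flux form} if (iii) and (iv) are replaced by the following conditions.

\smallskip
(iii$'$) For both fluxes, $\div j=0$ in $\mathcal D'(\om)$ and $\mathcal F[j]=0$ a.e.\ in $\R^3$.

(iv$'$) For some $\psi\in W^{1,\infty}(\om)$ we have $\rho u\cdot(g_1-\na\psi)\in L^1(\om)$, and (iv) holds with $g_1-\na\psi$ in place of $g_1$.

\smallskip\noindent
Condition (iii$'$) gives zero net flux out of almost every box, including boxes that cross $\p\om$. For $j\in L^1$, the function $\mathcal F[j]$ is the convolution of $\div j\in\mathcal D'(\R^3)$ with the indicator of the positive octant. So the two notions of solution coincide whenever $\rho u\in L^1(\om)$.

Our main results are as follows.

\begin{theorem}[Singular potentials]\label{t1}
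Let $\om\subset\R^3$ be a bounded, simply connected domain with $C^2$ boundary. Assume \eqref{H} and \eqref{F}, and let $g_1,g_2\in L^\infty(\om,\R^3)$ and $|m_2|<m_1$.
\begin{enumerate}
\item[(a)] If $\g\ge\frac87$, then \eqref{sys}--\eqref{bc} has a weak solution.
\item[(b)] Suppose that $g_1-\na\Phi$ is Lipschitz near $\p\om$ for some $\Phi\in W^{1,\infty}(\om)$. Then for every $\g>1$ there is a weak solution in flux form.
\end{enumerate}
In both cases $c\in W^{2,\frac{2\g}{\g+1}}(\om)$ and $\sqrt\rho\,w\in L^2(\om)$. Moreover $\rho^\g\in L^\sigma(\om)$ and $\rho|u|^2\in L^\sigma_{loc}(\om)$ for some $\sigma>1$.
\end{theorem}

\begin{theorem}[Bounded potentials]\label{t2}
Let $F\equiv0$.
\begin{enumerate}
\item[(a)] Let $\g>\frac65$, let $\om$ be a bounded $C^2$ domain, and assume \eqref{H}. Let $g_1=\na\Phi$ with $\Phi\in W^{1,\infty}(\om)$, and $g_2=0$. Then for all $m_1>0$ and $m_2\in\R$ there is a weak solution with $\rho,c\in L^\infty(\om)$.
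\item[(b)] Let $1<\g<\frac65$, let $\om$ be the unit ball, and let $m_1=\frac12|\om|$, $m_2=0$, $H_2=0$, $g_2=0$. There are a smooth $H_1\ge1$ satisfying \eqref{H} and a force $g_1=\na\Phi$, $\Phi\in C_0^\infty(\om)$, for which there is no weak solution with $c\in L^\infty(\om)$, and none with $\rho\in L^q(\om)$ for some $q>\frac32$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem \ref{t2}(b), the conclusion of the main theorem of \cite{LW1} is false for every $\g<\frac65$. By (a), the threshold $\frac65$ is sharp for conservative forces. Theorem \ref{t1} shows that existence is restored by confining $c$. Its proof works for any bounded interval in place of $(-1,1)$, and $F$ may vanish on any compact subinterval. Thus the free energy of \cite{LW1} can be kept unchanged on any prescribed bounded range of concentrations.
\end{remark}

\begin{remark}
Some cases remain open. We do not treat singular potentials with $\g<\frac87$ and a force that is merely bounded near $\p\om$. We do not decide existence for bounded potentials and general forces when $\frac65\le\g\le\frac43$. We show in Proposition \ref{nobound}, however, that for $\frac65<\g\le\frac43$ there is no a priori estimate in terms of the size of the data. Finally, Theorem \ref{t2}(b) does not exclude solutions with unbounded $c$ outside the class of \cite{LW1}.
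\end{remark}

The proof of Theorem \ref{t1} has two main ingredients. The first is the identity $\int\na\mu\cdot\na c=0$. It bounds $\int\rho w^2$ by $C\int\rho(1+\ln^2\rho)$, with no reference to $u$ or $\mu$. (Weighted $L^2$ bounds of a related kind are used in \cite{BG,LLSW}.) This places $\Sc$ in $L^s$ only for $s$ slightly above $1$, which is too weak for the potential estimates of \cite{FSW,JZ,PW,LW1,LW2}. The second ingredient replaces those estimates. We bound the momentum flux through planes, on which $H^1$ embeds in every $L^r$, $r<\infty$.

Integrals over lines were used by Plotnikov and Weigant \cite{PW2} for the planar evolution problem, and our normal test fields near $\p\om$ follow \cite{FSW,PW}. Lemma \ref{work} is in the spirit of the concentration-cancellation argument of DiPerna and Majda \cite{DM}. The compactness of the density is obtained by the method of \cite{Lions,Fe,NN}. The proof of Theorem \ref{t2}(b) adapts Pacard's monotonicity formula \cite{Pa} for the supercritical Lane-Emden equation.

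Section 2 provides approximate solutions, and Section 3 the uniform estimates. In Section 4 we remove the artificial pressure and prove Theorem \ref{t1}. Section 5 deals with bounded potentials.

\section{Construction of approximate solutions}

In Sections 2--4 the hypotheses of Theorem \ref{t1} are in force, and $c_0=m_2/m_1$. We start from the following result.

\begin{pro}[{\cite[Theorems 3.1 and 4.1]{LW1}}]\label{LW}
Let $\om,g_1,g_2$ be as in Theorem \ref{t1}, and let $\g>1$, $\de\in(0,1)$, $m_1>0$, $m_2\in\R$. Assume $F\equiv0$, \eqref{H} and $\inf H_1>0$. Then \eqref{sys}--\eqref{bc}, with $p$ replaced by $\Pi=p+\de\rho^4$, has a weak solution with $\rho\in L^5(\om)$.
\end{pro}

We use the $W^{2,s}$ theory of the Neumann problem freely. We also need a standard consequence of the boundedness of the Bogovskii operator (see \cite{NS}).

\begin{lemma}\label{necas}
Let $U\subset\R^3$ be a bounded Lipschitz domain and $1<s<\infty$. Suppose that $\Pi\in L^1(U)$, $\na\Pi=\div\mathbb A+G$, and $|\Pi|\le k$ on a set of measure at least $|U|/2$. Then
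\[
\|\Pi\|_{L^s(U)}\le C(U,s)\big(k+\|\mathbb A\|_{L^s(U)}+\|G\|_{W^{-1,s}(U)}\big).
\]
If $s<\frac32$, the last norm can be replaced by $\|G\|_{L^1(U)}$.
\end{lemma}

In our applications $k$ is provided by $\int\rho=m_1$ and Chebyshev's inequality.

For $k\ge1$, let $F_k$ be a primitive of the function equal to $\max\{-k,\min\{k,F'\}\}$ on $(-1,1)$ and to $\pm k$ for $\pm c\ge1$. Then $F_k'$ is Lipschitz and nondecreasing on $\R$.

\begin{theorem}\label{approx}
For each $\de\in(0,1)$ there is $k\ge1/\de$ with the following property. The problem \eqref{sys}--\eqref{bc}, with $H_1+\de$ and $F_k$ in place of $H_1$ and $F$, and with the pressure $\Pi=p+\de\rho^4$, has a weak solution such that $\rho\in L^5(\om)$, $c\in H^2(\om)$ and
\begin{equation}\label{key}
|c|\le1+\de,\qquad \int\rho w^2\le C(\overline H)\int\rho(1+\ln^2\rho).
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1.} For $k,R>1$, choose a bounded $F_{k,R}\in C^1(\R)$ that equals $F_k$ on $[-R,R]$ and satisfies $|F_{k,R}'|\le k$. Apply Proposition \ref{LW} with $H_1+\de$ and $H_2+F_{k,R}$. Then $\rho w,\rho u\in L^2$, and so $c\in H^2\subset L^\infty$. We test the third equation with $c$, the first with $c^2/2$, and \eqref{chem} with $\mu$. This gives
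\begin{equation}\label{orth}
\int\rho w\mu=\int\na c\cdot\na\mu=\int\rho cu\cdot\na c=0 .
\end{equation}
Hence $\int\rho w^2=-\int\rho w\,\p_cf$, and therefore
\begin{equation}\label{B0}
\int\rho w^2\le B_0\int\rho(1+\ln^2\rho)
\end{equation}
with $B_0=B_0(\overline H,k)$.

{\it Step 2.} We claim that \eqref{B0} implies
\begin{equation}\label{crude}
\|\rho\|_5+\|\na\mu\|_2+\|c\|_{C^{0,1/5}(\overline\om)}\le C(\de,B_0),
\end{equation}
with no other dependence on $k$ or $R$. Put $y=1+\|\rho\|_5$. The energy inequality gives $\|u\|_{H^1}+\|\na\mu\|_2\le Cy$. By \eqref{B0},
\[
\|\Delta c\|_{5/3}\le\|\rho\|_5^{1/2}\|\sqrt\rho\,w\|_2\le Cy^{5/4}.
\]
Since $W^{2,5/3}\subset C^{0,1/5}$ and $c$ takes the value $c_0$, we get $\|c\|_{W^{2,5/3}}\le Cy^{5/4}$. Lemma \ref{necas} now gives
\[
\de\|\rho\|_5^4\le\|\Pi\|_{5/4}\le C\big(1+\|\rho\|_5\|u\|_6^2+\|\na u\|_2+\|\na c\|_{5/2}^2\big)\le Cy^3,
\]
which proves \eqref{crude}. We fix $R$ so large that $|c|<R$. We then have a solution with the potential $F_k$.

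{\it Step 3.} Write $w=\mu-F_k'(c)-b_0$, where $b_0=H_1'(c)\ln\rho+H_2'(c)$. By \eqref{chem} and monotonicity, $\int\rho wF_k'(c)\ge0$. Together with \eqref{orth} this gives $\int\rho w^2\le\int\rho b_0^2$, which is the second bound in \eqref{key}. In particular \eqref{crude} holds uniformly in $k$.

Test \eqref{chem} with $c-c_0$ and use $\int\rho(c-c_0)=0$:
\[
\int\rho\,(F_k'(c)-F_k'(c_0))(c-c_0)\le\int\rho\,(\mu-(\mu)_\om-b_0)(c-c_0)\le C(\de).
\]
The integrand on the left is nonnegative, and it is at least $(k-|F'(c_0)|)(1-|c_0|)\rho$ where $|c|\ge1$. Thus $\int_{\{|c|\ge1\}}\rho\to0$ as $k\to\infty$. For $z=(|c|-1)_+\operatorname{sgn}c$ it follows that $\int|\na z|^2=\int\rho wz\to0$. The function $z$ vanishes somewhere and is bounded in $C^{0,1/5}$. Hence $z\to0$ uniformly, and it suffices to take $k$ large.
\end{proof}

\section{Uniform estimates}

Let $(\rho,u,\mu,c)$ be given by Theorem \ref{approx}. In this section constants do not depend on $\de$. Our goal is the following.

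\begin{pro}\label{unif}
In both cases of Theorem \ref{t1} there is $\sigma>1$ such that
\[
\|u\|_{H^1}+\|\mu\|_{H^1}+\|c\|_{W^{2,\frac{2\g}{\g+1}}}+\|\sqrt\rho\,w\|_2+\|\Sc\|_\sigma+\|\Pi\|_\sigma\le C,
\]
and $\|\rho|u|^2\|_{L^\sigma(U)}\le C(U)$ for $U\Subset\om$. In case {\rm(a)}, the family $\rho u$ is equi-integrable in $\om$.
\end{pro}

Fix $d\in C^2(\overline\om)$ with $0<d\le1$ in $\om$ and $d=\operatorname{dist}(\cdot,\p\om)$ near $\p\om$. Put
\begin{gather*}
\T=\Sn+\Sc,\qquad G=\rho g_1+g_2,\qquad q=1+\frac{\g-1}{41},\qquad s=\frac{2q}{q+1},\\
E=1+\|\na u\|_2+\|\na\mu\|_2,\qquad M=1+\int\rho^q,\\
N=1+\int\big(\Pi+\rho|u\cdot\na d|^2+d\rho|u|^2\big).
\end{gather*}
We have $\|G\|_1\le C$. The energy inequality and H\"older's inequality give
\begin{equation}\label{EM}
E^2\le C+C\Big|\int\rho u\cdot g_1\Big|,\qquad M\le CN^{1/41}.
\end{equation}

Let $1<\kappa\le\g$ and $r=\frac{2\kappa}{\kappa+1}$. By \eqref{key}, $\|\Delta c\|_r\le C\|\rho\|_\kappa^{1/2}M^{1/2}$. The Gagliardo-Nirenberg inequality $\|\na c\|_{2r}^2\le C\|c\|_\infty\|c\|_{W^{2,r}}$ then yields
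\begin{equation}\label{cap}
\|c\|_{W^{2,\frac{2\kappa}{\kappa+1}}}+\|\Sc\|_{\frac{2\kappa}{\kappa+1}}\le C\|\rho\|_\kappa^{1/2}M^{1/2}.
\end{equation}
In particular $\|\T\|_s\le C(M+E)\le CME^2$.

\subsection{Estimates on planes}
Let $\Gamma_i(a)=\{x_i=a\}$ and
\[
D_i(a)=\int_{\Gamma_i(a)}\big(|\na u|^2+d^{-2}|u|^2\big)\,dS .
\]
By Hardy's inequality, $\int_\R D_i\le CE^2$. We recall that for $2\le r<\infty$,
\begin{equation}\label{plane}
\int_{\R^2}|v|^r\le C_r\|v\|_{L^2(\R^2)}^2\|\na v\|_{L^2(\R^2)}^{r-2}.
\end{equation}
In particular $\|u\|_{L^r(\Gamma_i(a))}^2\le C_rD_i(a)$ for a.e.\ $a$.

For fixed $\de$, all terms of the momentum equation are integrable in $\om$. Hence \eqref{mom} holds for every Lipschitz field $\xi$ that vanishes on $\p\om$.

\begin{lemma}\label{slice}
Let $0\le\chi\le1$ be Lipschitz with compact support in $\om$, and set
\[
R(\chi)=\int\big(\rho|u||u\cdot\na\chi|+(\Pi+|\T|)|\na\chi|+|G|\chi\big).
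\]
Then for $i=1,2,3$ and a.e.\ $a$,
\begin{equation}\label{sl}
\int_{\Gamma_i(a)}\chi\rho u_i^2\le\int_{\Gamma_i(a)}\chi|\T|+R(\chi).
\end{equation}
Moreover there are $\sigma\in(1,\min\{s,\frac32\})$ and $\vartheta\in(0,1)$, depending only on $\g$, such that
\begin{equation}\label{hi}
\|\chi\rho|u|^2\|_\sigma\le C\big(ME^2+R(\chi)\big)^{1-\vartheta}(ME^2)^\vartheta .
\end{equation}
\end{lemma}

\begin{proof}
For a bounded interval $A$, take $\xi=\chi(x)\,|A\cap(-\infty,x_i)|\,e_i$ in \eqref{mom}. This gives
\[
\int_{\{x_i\in A\}}\chi(\rho u_i^2+\Pi)\le\int_{\{x_i\in A\}}\chi|\T|+|A|R(\chi),
\]
and \eqref{sl} follows.

Let $v=\chi\rho u_i^2$ and $q_0=\frac{1+q}2$. Let $h(a)$ and $l(a)$ be the norms of $v$ in $L^1(\Gamma_i(a))$ and $L^{q_0}(\Gamma_i(a))$. Both vanish outside a bounded interval. By \eqref{plane}, $l(a)\le C\|\rho\|_{L^q(\Gamma_i(a))}D_i(a)$. Together with \eqref{sl} this gives
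\[
\|h\|_{L^s(\R)}\le C(ME^2+R(\chi)),\qquad\int_\R l^{1/2}\le C(ME^2)^{1/2}.
\]
For $\tau\in(0,1)$ and $\sigma=1-\tau+\tau q_0$ we have $\int_{\Gamma_i(a)}v^\sigma\le h^{1-\tau}l^{\tau q_0}$. Choose $\tau$ so small that $\frac{1-\tau}s+2\tau q_0\le1$ and $\sigma<\min\{s,\frac32\}$. H\"older's inequality in $a$ gives \eqref{hi} with $\vartheta=\tau q_0/\sigma$.
\end{proof}

Below, $t$ ranges over $\{2^{-j}:j\ge1\}$. Define $\Sigma_t=\{t<d\le2t\}$ and
\begin{gather*}
K(t)=\int_{\Sigma_t}\rho|u|^2,\qquad K^*(t)=K(t/2)+K(t)+K(2t),\\
P(t)=t+\int_{\{d\le4t\}}\big(\Pi+\rho|u\cdot\na d|^2+|\T|\big),
\end{gather*}
with $K(1)=0$.

\begin{lemma}\label{layer}
For $1<\kappa\le\g$ and every $\ell>0$,
\[
K(t)\le C\int_{\{d\le4t\}}|\T|+C\ell\big(\sqrt{K^*(t)P(t)}+P(t)\big)+C\|\rho\|_{L^\kappa(\Sigma_t)}\,t^{2-\frac3\kappa}\,\ell^{-\frac1\kappa}E^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi_t$ be a fixed Lipschitz cut-off function of $d/t$, equal to $1$ on $\Sigma_t$ and supported in $\{t/2\le d\le4t\}$. Then
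\begin{equation}\label{Rt}
R(\chi_t)\le Ct^{-1}\big(\sqrt{K^*(t)P(t)}+P(t)\big).
\end{equation}
The set $A=\{a:D_i(a)>E^2/(t\ell)\}$ has measure at most $Ct\ell$. Integrating \eqref{sl} over $A$, we bound the integral of $\rho u_i^2$ over $\Sigma_t\cap\{x_i\in A\}$ by the first two terms.

On $\Gamma_i(a)$ we have $\int|\chi_tu|^2\le Ct^2D_i$ and $\int|\na(\chi_tu)|^2\le CD_i$. By \eqref{plane},
\[
\int_{\{x_i\notin A\}}|\chi_tu|^{2\kappa'}\le Ct^2\int_{\R\setminus A}D_i^{\kappa'}\le Ct^2E^{2\kappa'}(t\ell)^{1-\kappa'}.
\]
H\"older's inequality bounds the integral over $\Sigma_t\cap\{x_i\notin A\}$ by the last term.
\end{proof}

\begin{lemma}\label{Nlem}
We have $N\le CME^2$ and $M\le CE^{1/20}$.
\end{lemma}

\begin{proof}
The test field $\xi=d\na d$ gives
\[
\int\big(\Pi|\na d|^2+\rho|u\cdot\na d|^2\big)\le C\int d(\Pi+\rho|u|^2)+CME^2 .
\]
Near $\p\om$ we have $|\na d|=1$ and $Cd\le\frac12$. So, for a fixed smooth domain $U\Subset\om$,
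\[
N\le C\int_U\Pi+C\int d\rho|u|^2+CME^2 .
\]
Take a fixed $\chi$ equal to $1$ on $U$. Then $R(\chi)\le C(N+ME^2)$. Lemma \ref{necas} and \eqref{hi} give
\[
\int_U\Pi\le CN^{1-\vartheta}(ME^2)^\vartheta+CME^2 .
\]
Next apply Lemma \ref{layer} with $\kappa=q$ and a constant $\ell\le1$, multiply by $t$, and sum over $t$. We have $\sum tK^*(t)\le CN$, $P(t)\le C(N+ME^2)$ and $\sum t^{3-3/q}<\infty$. Therefore
\[
\int d\rho|u|^2\le C\ell N+C(\ell)ME^2 .
\]
For small $\ell$ these inequalities give $N\le CME^2$. The bound on $M$ follows from \eqref{EM}.
\end{proof}

\subsection{Estimates near the boundary}
We use the following observation. Let $Z(t)>0$ be such that $Z(2t)/Z(t)$ lies between two absolute positive constants. Then
\begin{equation}\label{abs}
K\le\eta K^*+C_\eta Z\ \text{ for all }\eta>0\quad\Longrightarrow\quad K\le CZ .
\end{equation}
Indeed, fix a small $\eta$ and iterate the inequality $m$ times. The terms containing $Z$ are dominated by a geometric series. The remainder is at most $(3\eta)^m\int\rho|u|^2$, which tends to $0$.

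\begin{lemma}\label{bl}
We have
\[
K(t)\le CME^2t^{-2/3},\qquad P(t)\le C\int_{\{d\le4t\}}|\Sc|+CME^2t^{1/3}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Nlem}, $P\le CME^2$. Apply Lemma \ref{layer} with $\kappa=q$ and $\ell=t^{-1/3}$. Young's inequality gives $K\le\eta K^*+C_\eta ME^2t^{-2/3}$, and \eqref{abs} proves the first bound. Summing it over the layers, we find
\[
\int\min\{d,4t\}\rho|u|^2\le CME^2t^{1/3}.
\]
The second bound needs proof only for small $t$. In that case the test field $\xi=\min\{d,4t\}\na d$ gives
\[
\int_{\{d\le4t\}}(\Pi+\rho|u\cdot\na d|^2)\le\int_{\{d\le4t\}}|\T|+C\int\min\{d,4t\}\big(\Pi+\rho|u|^2+|\T|+|G|\big).
\]
It remains to note that $\int_{\{d\le4t\}}|\Sn|\le Ct^{1/2}E$.
\end{proof}

\begin{lemma}\label{casea}
If $\g\ge\frac87$, then $E\le C$ and $\int_{\Sigma_t}\rho|u|\le Ct^{9/736}$.
\end{lemma}

\begin{proof}
Since $\rho^{8/7}\le1+C\Pi$, we have $\int\rho^{8/7}\le CME^2$ and $\int_{\Sigma_t}\rho^{8/7}\le CP(t)$. By \eqref{cap}, $\|\Sc\|_{16/15}\le CME$. Lemma \ref{bl} then gives
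\[
P(t)\le CMB(t),\qquad B(t):=t^{1/16}E+t^{1/3}E^2 .
\]
Apply Lemma \ref{layer} with $\kappa=\frac87$ and $\ell=(B^{-1}t^{-5}E^{16})^{1/23}$. This choice satisfies $\ell\ge\frac12$ and $B^{7/8}t^{-5/8}\ell^{-7/8}E^2=\ell^2B$. By \eqref{abs},
\[
K(t)\le CM\ell^2B=CMB^{\frac{21}{23}}t^{-\frac{10}{23}}E^{\frac{32}{23}}.
\]
Now $\rho|u|=(\rho|u|^2)^{3/7}(\rho^{8/7})^{1/2}(|u|^2)^{1/14}$ and $\int_{\Sigma_t}|u|^2\le Ct^2E^2$. Hence
\[
\int_{\Sigma_t}\rho|u|\le CK^{\frac37}P^{\frac12}(tE)^{\frac17}\le CMB^{\frac{41}{46}}t^{-\frac1{23}}E^{\frac{17}{23}}.
\]
If $t\le E^{-5/2}$, then $B\le2t^{1/16}E^{4/3}$, and so
\[
\int_{\Sigma_t}\rho|u|\le CMt^{\frac9{736}}E^{\frac{133}{69}}.
\]
If $t>E^{-5/2}$, we use $\int_{\Sigma_t}\rho|u|\le\sqrt{m_1K(t)}\le CMEt^{-1/3}$. These layers contribute at most $CME^{11/6}$ in total. By \eqref{EM} and Lemma \ref{Nlem},
\[
E^2\le CE^{\frac{133}{69}+\frac1{20}}.
\]
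The exponent on the right is less than $2$, and both claims follow.
\end{proof}

For smaller $\g$ we use that gradients do no work on $\rho u$. The next lemma approximates a Lipschitz force by a gradient on the planes where $u$ is large.

\begin{lemma}\label{work}
For $g\in W^{1,\infty}(\R^3,\R^3)$ there is a function $\phi$ such that $\|\phi\|_{W^{1,\infty}}\le C(g)$ and
\[
\|u\cdot(g-\na\phi)\|_r\le C(g,r)E\qquad\text{for all }r<\infty.
\]
\end{lemma}

\begin{proof}
Let $A_{i,0}$ be a bounded interval containing the projection of $\om$ on the $i$-th axis. For $j\ge1$ let $A_{i,j}=\{a:D_i(a)>4^jE^2\}$. These sets decrease in $j$, and $|A_{i,j}|\le C4^{-j}$. Define vector fields $Z^j$, $g^j$ and the function $\phi$ by
\[
Z^j_i(x)=|A_{i,j}\cap(-\infty,x_i)|,\qquad g^j(x)=g(x-Z^j(x)),\qquad\phi=\sum_{j\ge0}(g^j-g^{j-1})\cdot Z^j,
\]
with $g^{-1}=0$. The fields $Z^j$ and $g^j$ are uniformly Lipschitz, and $|Z^j|+|g^j-g|\le C4^{-j}$. So the $j$-th term of the series has $W^{1,\infty}$ norm at most $C4^{-j}$.

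At a.e.\ $x$ with $x_i\in A_{i,m}\setminus A_{i,m+1}$, we have $\p_iZ^j=e_i$ and $\p_ig^j=0$ for all $j\le m$. At such a point
\[
\p_i\phi=g_i^m+O(4^{-m})=g_i+O(4^{-m}).
\]
On the same planes, $\|u\|_{L^r(\Gamma_i(x_i))}\le C_r2^mE$. Hence $u_i(g_i-\p_i\phi)$ has $L^r$ norm at most $CE$ on almost every plane $\Gamma_i(a)$. Integrate over $a\in A_{i,0}$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unif}]
{\it Step 1.} In case (a), $E\le C$ by Lemma \ref{casea}. In case (b), write $g_1=\na\Phi+g+g_0$, where $g\in W^{1,\infty}(\R^3,\R^3)$ and $g_0$ is bounded with compact support in $\om$. With $\phi$ from Lemma \ref{work},
\begin{equation}\label{gauge}
\int\rho u\cdot g_1=\int\rho u\cdot(g-\na\phi)+\int\rho u\cdot g_0 .
\end{equation}
The modulus of the right side is at most $C\|\rho\|_qE+CN^{1/2}\le CME$. Thus $E^2\le CE^{21/20}$, and again $E\le C$.

In both cases it follows that $M+N\le C$. The bounds on $c$, $\Sc$, $\sqrt\rho\,w$ and $\rho|u|^2$ follow from \eqref{key}, \eqref{cap} and \eqref{hi}. Since $\rho|u|\le\rho+\rho|u|^2$, the family $\rho u$ is locally equi-integrable. In case (a), Lemma \ref{casea} makes it equi-integrable in $\om$.

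{\it Step 2.} By Lemma \ref{bl} and \eqref{Rt}, we have $\int_{\Sigma_t}\Pi\le Ct^\beta$ for some $\beta>0$, and $R(\chi_t)\le Ct^{-4/3}$. The distribution
\[
\na(\chi_t\Pi)-\div\big(\chi_t(\T-\rho u\otimes u)\big)
\]
is a function with $L^1$ norm at most $R(\chi_t)$. Lemma \ref{necas} in $\om$ and \eqref{hi} give $\|\Pi\|_{L^\sigma(\Sigma_t)}\le Ct^{-4/3}$. We interpolate between the two bounds and sum over $t$. After decreasing $\sigma>1$, we obtain $\|\Pi\|_\sigma\le C$.

{\it Step 3.} It remains to bound $(\mu)_\om$. Suppose that $(\mu)_\om\to+\infty$ along a sequence. The function $z=\mu-F_k'(c)=w+b_0$ satisfies $\int\rho z^2\le C$. Fix $a\in(c_0,1)$. Then
\[
\{c\le a\}\subset\{z\ge\tfrac12(\mu)_\om-|F'(a)|\}\cup\{\mu<\tfrac12(\mu)_\om\}.
\]
The integral of $\rho$ over the first set tends to $0$ by Chebyshev's inequality. The same holds for the second set, because its measure tends to $0$ and $\|\rho\|_\g\le C$. Since $c\ge-2$, we get $m_2=\int\rho c\ge am_1-o(1)$, a contradiction. The case $(\mu)_\om\to-\infty$ is symmetric.
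\end{proof}

\section{Vanishing artificial pressure}

We now prove Theorem \ref{t1}. We restore the index $\de$ and let $\de\to0$ along a suitable sequence. A bar denotes a weak limit. By Proposition \ref{unif},
\begin{gather*}
\rho_\de\rightharpoonup\rho\ \text{ in }L^\g,\qquad(u_\de,\mu_\de)\rightharpoonup(u,\mu)\ \text{ in }H^1,\qquad \Pi_\de\rightharpoonup\overline p\ \text{ in }L^\sigma,\\
(u_\de,\mu_\de,c_\de,\na c_\de)\to(u,\mu,c,\na c)\ \text{ a.e.}
\end{gather*}
After decreasing $\sigma$, the capillary stress converges strongly in $L^\sigma$. We have $|c|\le1$, and the integral constraints pass to the limit. The term $\de\rho_\de^4$ is bounded in $L^\sigma$ and tends to $0$ in measure. Hence $\Pi_\de-p(\rho_\de,c)\to0$ in $L^1$.

We use the following consequence of Egorov's theorem. If $a_\de\rightharpoonup a$ in $L^1_{loc}$, $b_\de\to b$ a.e., and $a_\de b_\de$ is locally equi-integrable, then $a_\de b_\de\rightharpoonup ab$ in $L^1_{loc}$. In particular $\rho_\de u_\de\rightharpoonup\rho u$ and $\rho_\de u_\de\otimes u_\de\rightharpoonup\rho u\otimes u$ locally.

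\smallskip
{\it Step 1. The effective viscous flux.}
Let $T$ be smooth and concave, with $T(z)=z$ for $z\le1$ and $T(z)=2$ for $z\ge3$. Put $T_m(z)=mT(z/m)$ for $m\in\mathbb N$. The fields $\na\Delta^{-1}T_m(\rho_\de)$ converge locally uniformly in $\R^3$. Their gradients $W_\de$ converge weakly in every $L^r$, $1<r<\infty$, to a limit $W$. The first two equations and an integration by parts show that, in $\mathcal D'(\om)$,
\begin{gather*}
(\rho_\de u_\de\otimes u_\de+\Pi_\de\I-\T_\de):W_\de\to(\rho u\otimes u+\overline p\,\I-\T):W,\\
W_\de\,\rho_\de u_\de\to W\rho u .
\end{gather*}
The second relation and Egorov's theorem give $\rho_\de u_\de\otimes u_\de:W_\de\rightharpoonup\rho u\otimes u:W$. The capillary term passes to the limit by strong convergence. The viscous term equals
\[
(2\lambda_1+\lambda_2)T_m(\rho_\de)\div u_\de+2\lambda_1\div\big(W_\de u_\de-T_m(\rho_\de)u_\de\big),
\]
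and its divergence part passes to the limit because $u_\de\to u$ in $L^2$. Therefore, a.e.\ in $\om$,
\begin{equation}\label{evf}
\overline{pT_m(\rho)}-\overline p\;\overline{T_m(\rho)}=(2\lambda_1+\lambda_2)\big(\overline{T_m(\rho)\div u}-\overline{T_m(\rho)}\div u\big).
\end{equation}

Put $o_m=\limsup_{\de\to0}\|T_m(\rho_\de)-T_m(\rho)\|_{\g+1}$. The integral of the left side of \eqref{evf} equals
\[
\lim_{\de\to0}\int\big(p(\rho_\de,c)-p(\rho,c)\big)\big(T_m(\rho_\de)-T_m(\rho)\big)+\int\big(\overline p-p(\rho,c)\big)\big(T_m(\rho)-\overline{T_m(\rho)}\big).
\]
The second term is nonnegative, since $p$ is convex in $\rho$ and $T_m$ is concave. The first is at least $(\g-1)o_m^{\g+1}$, since $H_1\ge0$. Thus
\begin{equation}\label{osc}
o_m^{\g+1}\le C\lim_{\de\to0}\int\big(T_m(\rho_\de)-\overline{T_m(\rho)}\big)\div u_\de\le Co_m ,
\end{equation}
and $\sup_mo_m<\infty$.

\smallskip
{\it Step 2. Renormalization.}
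Passing to the limit in (ii) with $b=T_m$, we get
\[
\div\big(\overline{T_m(\rho)}u\big)=r_m:=\overline{(T_m(\rho)-\rho T_m'(\rho))\div u}\quad\text{in }\mathcal D'(\R^3).
\]
Let $b\in C^1$ with $b'=0$ on $[z_0,\infty)$. Since $\overline{T_m(\rho)}$ is bounded, the DiPerna-Lions lemma \cite{DL} applies. It shows that $\overline{T_m(\rho)}$ satisfies the equation in (ii) with right side $b'(\overline{T_m(\rho)})r_m$. The $L^1$ norm of this term is at most
\[
C\limsup_{\de\to0}\big\|T_m(\rho_\de)\mathbf 1_{\{\rho_\de\ge m\}}\big\|_{L^2(\{\overline{T_m(\rho)}\le z_0\})}.
\]
On the indicated set, the function inside the norm has $L^{\g+1}$ norm at most $2o_m+Cz_0+o(1)$. Its $L^1$ norm is at most $Cm^{1-\g}$. By interpolation the right side tends to $0$ as $m\to\infty$. Since $\overline{T_m(\rho)}\to\rho$ in $L^1$, property (ii) follows.

\smallskip
{\it Step 3. Strong convergence of the density.}
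Let $\Theta$ be continuous on $[0,\infty)$, and constant near $0$ and near $\infty$. Then $b(z)=-z\int_z^\infty\Theta(y)y^{-2}dy$ is admissible in (ii), and $zb'-b=\Theta$. Hence $\int\Theta(\rho)\div u=0$. By uniform approximation $\int T_m(\rho)\div u=0$, and likewise $\int T_m(\rho_\de)\div u_\de=0$. So \eqref{osc} gives
\[
o_m^{\g+1}\le C\int\big(T_m(\rho)-\overline{T_m(\rho)}\big)\div u\le C\big\|T_m(\rho)-\overline{T_m(\rho)}\big\|_2 .
\]
The last difference is bounded in $L^{\g+1}$ and tends to $0$ in $L^1$. Thus $o_m\to0$. It follows that $\rho_\de\to\rho$ in $L^r$ for $r<\g$, and a.e.\ along a subsequence. Hence $\overline p=p(\rho,c)$, and \eqref{mom} holds.

\smallskip
{\it Step 4. The chemical potential.}
By Fatou's lemma, $\liminf\rho_\de w_\de^2<\infty$ a.e. At a point where $|c|=1$ we have $|F_{k(\de)}'(c_\de)|\to\infty$. Therefore $|c|<1$ and $w_\de\to w$ a.e.\ on $\{\rho>0\}$. Also
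\[
\int_{\{\rho=0\}}\rho_\de|w_\de|\le C\Big(\int_{\{\rho=0\}}\rho_\de\Big)^{1/2}\to0 .
\]
Since $\rho_\de w_\de$ is bounded in $L^{2\g/(\g+1)}$, it converges to $\rho w$ in $L^1$. This gives \eqref{chem}, and $\sqrt\rho\,w\in L^2$ by Fatou's lemma.

\smallskip
{\it Step 5. Fluxes and energy.}
We have $\rho_\de u_\de\to\rho u$ in $L^1_{loc}(\om)$. In case (a) the convergence holds in $L^1(\om)$, and (iii) and (iv) follow.

Consider case (b). Both limit fluxes are divergence free in $\om$. By \eqref{plane} and the convergence $u_\de\to u$ in $L^2$,
\[
\int_\R\|u_\de-u\|^2_{L^r(\Gamma_i(a))}\,da\to0\qquad\text{for }2\le r<\infty .
\]
So, along a subsequence and on almost every coordinate plane, $\rho_\de\to\rho$ in $L^q$, $u_\de\to u$ in $L^{q'}$, and $c_\de\to c$ boundedly a.e. Consequently $\mathcal F[\rho_\de u_\de]\to\mathcal F[\rho u]$ and $\mathcal F[\rho_\de c_\de u_\de]\to\mathcal F[\rho cu]$ a.e. On the other hand,
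\[
\mathcal F[\rho_\de u_\de]=0,\qquad \mathcal F[\rho_\de c_\de u_\de]=\mathcal F[\na\mu_\de]\rightharpoonup\mathcal F[\na\mu]\ \text{ in }L^2_{loc}(\R^3).
\]
This proves (iii$'$).

Finally, the functions $\phi_\de$ in \eqref{gauge} converge weakly-$*$ in $W^{1,\infty}$ to some $\phi$. The products $\rho_\de u_\de\cdot(g-\na\phi_\de)$ are bounded in $L^q(\om)$ and converge in $\mathcal D'(\om)$ to $\rho u\cdot(g-\na\phi)$. Hence they converge weakly in $L^q(\om)$, and (iv$'$) holds with $\psi=\Phi+\phi$. Theorem \ref{t1} is proved.\qed

\section{Bounded potentials}

In this section $F\equiv0$, and the notation of Section 3 is no longer in force. We put $n=\frac1{\g-1}$, so that $\g'=n+1$. When $n>1$ we also put $\alpha=\frac2{n-1}$.

\subsection{Proof of Theorem \ref{t2}(a)}
We minimize
\[
\int\big(\rho f(\rho,c)-\rho\Phi+\tfrac12|\na c|^2\big)
\]
over $0\le\rho\in L^\g$ and $c\in H^1$, subject to the integral constraints in \eqref{bc}. Along a minimizing sequence, $\|\rho\|_\g$ and $\|\na c\|_2$ are bounded. Since $\g'<6$, the second constraint bounds $(c)_\om$, and a subsequence of $c$ converges strongly in $L^{\g'}$. So the constraints pass to the limit. The functions $H_i(c)$ converge in every $L^r$, $r<\infty$, and $\rho f$ is convex in $\rho$. Hence a minimizer exists.

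Set $u=0$ and $\mu=m_1^{-1}\int\rho\,\p_cf$. The variations $c+t(\phi-m_1^{-1}\int\rho\phi)$ give \eqref{chem}. Transporting the measure $\rho\,dx$ and the function $c$ by the flow of $\xi\in C_0^\infty(\om,\R^3)$ preserves both constraints and gives \eqref{mom}. Conditions (ii)--(iv) are trivial.

For bounded $\eta$ with $\int\rho\eta=0$, the variations $\big(\rho(1+t\eta),\,c-tm_1^{-1}\int\rho\eta c\big)$ are admissible. They show that $\p_\rho(\rho f)-\mu c-\Phi$ is constant on $\{\rho>0\}$. Thus $\rho\le C(1+|c|)^n$, and $|\Delta c|\le C(1+|c|)^{n_1}$ for some $n_1<5$. This growth is subcritical, so the usual elliptic bootstrap gives $c\in L^\infty$, and then $\rho\in L^\infty$.\qed

\subsection{Proof of Theorem \ref{t2}(b)}
Now $n>5$. Put $\sigma=1-2\alpha\in(0,1)$, and note that $3-\sigma=\alpha(n+1)$. Fix a smooth nonincreasing function $h$ with
\[
1\le h\le2,\qquad|h'|\le\tfrac14,\qquad h'(0)<0,\qquad\operatorname{supp}h'\subset[-1,1].
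\]
Fix $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. For large $L$ define
\[
H_1(c)=h(c/L),\qquad r=e^{-L},\qquad\Phi(x)=Lr^{-\alpha}\zeta(x/r).
\]
Then
\begin{equation}\label{well}
\int\Phi^{n+1}\le CL^{n+1}r^\sigma\to0,\qquad\|\Phi^n\|_{6/5}\le CL^nr^{\sigma/2}\to0 .
\end{equation}
Suppose that a solution of the stated kind exists for a sequence $L\to\infty$. We shall show that $\mu$ is of order $1/L$, and that this is too large for an equilibrium to exist in $B_{r/2}$. From Step 2 on, constants do not depend on $L$.

\smallskip
{\it Step 1. Reduction to an elliptic problem.}
By (iii) and (iv), $u=0$ and $\mu$ is constant. So $|\Delta c|\le C\rho(1+|\ln\rho|)$. If $\rho\in L^q$ with $q>\frac32$, this gives $c\in L^\infty$. We may therefore assume that $c$ is bounded.

If $\rho\in L^q$ and $1<s<q$, then $c\in W^{2,s}$. The Gagliardo-Nirenberg inequality gives $\Sc\in L^s$, and Lemma \ref{necas} gives $\rho\in L^{\g s}$. By iteration, $\rho\in L^s$ and $c\in W^{2,s}$ for all $s<\infty$. The momentum equation becomes $\na p=\rho(w\na c+\na\Phi)$. Since $\p_\rho p\ge1$, we get $\rho\in W^{1,s}$ for all $s<\infty$, and $\rho$ is continuous.

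On $\{\rho>0\}$ put $\theta=\g\rho^{\g-1}+H_1(c)(1+\ln\rho)$. The momentum equation reads $\na(\theta-\mu c-\Phi)=0$ there. On each component of $\{\rho>0\}$, the function $\theta$ is thus bounded, so $\rho$ is bounded away from $0$. Hence $\rho>0$ in $\om$. With $v=c-(c)_\om$ and a constant $\lambda$, we have
\begin{equation}\label{ell}
\theta=\mu v+\lambda+\Phi,\qquad-\Delta v=\rho\big(\mu-H_1'(c)\ln\rho\big),\qquad\p_\nu v=0 .
\end{equation}

\smallskip
{\it Step 2. Global bounds.}
Let $S=1+\int\rho|\ln\rho|$. Test the equation for $v$ with $1$ and with $c$, and recall that $\int\rho c=0$. This gives
\begin{equation}\label{mu}
m_1\mu=\int\rho H_1'(c)\ln\rho,\qquad\int|\na v|^2=-\int\rho cH_1'(c)\ln\rho .
\end{equation}
Hence $L|\mu|+\|\na v\|_2^2\le CS$. Testing with $\min\{c+L,0\}$ and $\max\{c-L,0\}$ gives
\begin{equation}\label{sign}
\mu>0\ \Longrightarrow\ c\ge-L,\qquad\mu<0\ \Longrightarrow\ c\le L .
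\end{equation}
In particular $-\mu(c)_\om\le L|\mu|$.

Since $\theta\le C(1+\rho)$, averaging the first identity in \eqref{ell} gives $\lambda\le C$. Multiplying that identity by $\rho$, we get
\begin{equation}\label{th}
\int\rho\theta=-m_1\mu(c)_\om+m_1\lambda+\int\rho\Phi .
\end{equation}
By Young's inequality and \eqref{well}, $\int\rho^\g\le CS$. It follows that $\int\rho^\g+S\le C$.

If $\mu\ge0$, then $\theta\le C+\Phi$ on $\{v\le0\}$, and so $\rho\le C(1+\Phi^n)$ there. By \eqref{well},
\[
m_1(c)_\om=-\int\rho v\le C\|1+\Phi^n\|_{6/5}\|v\|_6\le C .
\]
In the same way $(c)_\om\ge-C$ if $\mu\le0$. Together with \eqref{sign} and \eqref{th}, this gives for large $L$
\begin{equation}\label{glob}
|(c)_\om|\le L,\qquad\|\rho\|_\g+\|v\|_{H^1}+L|\mu|+|\lambda|\le C .
\end{equation}

It follows that $|H_1'(c)v|\le\frac12$. Also $\rho\theta=(n+1)p+H_1(c)\rho(\ln\rho-n)$. So \eqref{ell} gives
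\[
-v\Delta v=(n+1)p+\big(H_1(c)-H_1'(c)v\big)\rho\ln\rho-(nH_1(c)+\lambda)\rho-\rho\Phi .
\]
The coefficient of $\rho\ln\rho$ lies in $[\frac12,\frac52]$. Hence
\begin{equation}\label{super}
-v\Delta v\ge(n+1)p-C-\rho\Phi .
\end{equation}

\smallskip
{\it Step 3. A monotonicity formula.}
For $y\in\overline\om$ and $s>0$ put $\om_s=\om\cap B_s(y)$, $R=|x-y|$, and
\[
Q(y,s)=s^{-\sigma}\int_{\om_s}\big(p+|\na v|^2+s^{-2}v^2\big).
\]
Let $s\le s_1$, where either $B_{s_1}(y)\subset\om$, or $y\in\p\om$ and $s_1\le\frac14$. With $\omega=(1-R/s)_+$ and $v_R=\na v\cdot\na R$, define
\begin{gather*}
A=\int\omega|\na v|^2,\quad B=\int\omega p,\quad V=\frac1s\int_{\om_s}\frac{v^2}R,\quad I=\frac1s\int_{\om_s}vv_R,\\
\mathcal E(s)=s^{-\sigma}\Big(\frac12A-B+\frac\alpha2V\Big),\\
e(s)=s^{-\sigma}\int_{\om_s}\big(1+\rho\Phi+\rho R|\na\Phi|\big)+\mathbf 1_{\p\om}(y)\,sQ(y,s).
\end{gather*}

In the interior case we test the momentum equation with $\omega(x-y)$. In the boundary case we use $\omega(x-y-\frac12R^2x)$. This field is tangent to the unit sphere and $\p_\nu v=0$, so there is no boundary term. The gradient of the correction is $O(s)$. In both cases, with primes denoting $d/ds$,
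\begin{equation}\label{poh}
\frac s2A'-sB'=\int_{\om_s}\frac Rs\,v_R^2+\frac12A-3B+O(s^\sigma e).
\end{equation}
Multiplying \eqref{super} by $\omega$ gives
\begin{equation}\label{en}
A-I\ge(n+1)B-Cs^\sigma e .
\end{equation}
The divergence theorem for $v^2\na R$ gives
\[
\frac1s\int_{\om\cap\p B_s(y)}v^2=2I+2V-J,\qquad J=\frac1s\int_{\p\om\cap B_s(y)}v^2\,\p_\nu R .
\]
In the interior case $J=0$. In the boundary case $\p_\nu R=R/2$, and the trace inequality gives $0\le J\le Cs^{1+\sigma}Q(y,s)$. Therefore
\begin{equation}\label{V}
sV'=V+2I+O(s^\sigma e),\qquad I\ge-V .
\end{equation}

We combine \eqref{poh}--\eqref{V}, using $1-\sigma=2\alpha$ and $3-\sigma=\alpha(n+1)$:
\begin{align*}
s^{1+\sigma}\mathcal E'&=\int_{\om_s}\frac Rs\,v_R^2+\alpha\big(A-(n+1)B\big)+\alpha I+\alpha^2V+O(s^\sigma e)\\
&\ge\int_{\om_s}\frac Rs\Big(v_R+\frac{\alpha v}R\Big)^2-Cs^\sigma e\ \ge\ -Cs^\sigma e .
\end{align*}
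By \eqref{en} and \eqref{V}, $(n+1)B\le A+V+Cs^\sigma e$. Since $\frac12>\frac\alpha2>\frac1{n+1}$, this gives $Q(y,s/2)\le C\mathcal E(s)+C'e(s)$. The Sobolev inequality in $\om_s$ gives $\mathcal E(s)\le CQ(y,s)$. Altogether,
\begin{equation}\label{mono}
Q(y,s/2)\le C\Big(Q(y,s_1)+e(s)+\int_s^{s_1}e(\tau)\frac{d\tau}\tau\Big),\qquad0<s\le s_1 .
\end{equation}

\smallskip
{\it Step 4. Morrey bounds.}
We claim that for all $y\in\overline\om$ and $s>0$,
\begin{equation}\label{mor}
Q(y,s)\le C\Lambda(y),\qquad\Lambda(y)=\begin{cases}1,&|y|\ge\sqrt r,\\ L^{n+1},&|y|<\sqrt r.\end{cases}
\end{equation}
By \eqref{glob}, $Q(y,s)\le C(s_0)$ for $s\ge s_0$. Put $Y=\sup_{s\le s_1}Q(y,s)$. It is finite, because $p$, $v$, $\na v$ are bounded and $\sigma<1$. Note that $Q(y,s)\le CQ(y,s_1)$ for $s_1/2\le s\le s_1$.

{\it Case 1: $y\in\p\om$.} Here $e(s)\le Cs+sY$. So \eqref{mono} gives $Y\le C(s_1)+Cs_1Y$, and a small fixed $s_1$ gives $Y\le C$.

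{\it Case 2: $|y|\le2r$.} Take $s_1=\frac14$. The function $\Phi+R|\na\Phi|$ is at most $CLr^{-\alpha}$ and is supported in $B_{3r}(y)$. By H\"older's inequality, $\int_{B_\tau(y)}\rho\le CY^{1/\g}\tau^{\sigma+\alpha}$ for $\tau\le s_1$. Hence
\[
e(s)\le Cs+CLY^{1/\g}\min\{(s/r)^\alpha,(r/s)^\sigma\}.
\]
By \eqref{mono}, $Y\le C+CLY^{1/\g}$, and so $Y\le CL^{n+1}$. Using \eqref{mono} once more, we get
\begin{equation}\label{center}
Q(0,s)\le C+CL^{n+1}r^{\sigma/2}\le C\qquad\text{for }s\ge\sqrt r .
\end{equation}

{\it Case 3: $2r<|y|<1$.} Take $s_1=\min\{|y|/2,1-|y|\}$. Then $\Phi=0$ in $B_{s_1}(y)$, so $Y\le C+CQ(y,s_1)$. If $s_1=|y|/2$, let $z=0$. Otherwise let $z=y/|y|$. For $s\ge s_1$ we have $B_s(y)\subset B_{3s}(z)$, and hence $Q(y,s)\le CQ(z,3s)$. Cases 1 and 2 and \eqref{center} now give \eqref{mor}.

\smallskip
{\it Step 5. The mean of $c$ is bounded.}
We follow Hedberg's argument \cite{He}. Let $\mathcal M$ be the Hardy-Littlewood maximal function of $|\na v|$. Since $v$ has mean zero, \eqref{mor} gives, for every $s>0$,
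\[
|v(y)|\le C\int\frac{|\na v(x)|}{|x-y|^2}\,dx\le Cs\mathcal M(y)+C\Lambda(y)^{1/2}s^{-\alpha}.
\]
Optimizing in $s$, we find $|v|^{n+1}\le C\mathcal M^2\Lambda^{(n-1)/2}$.

We have $\int\mathcal M^2\le C$. Also $\int_{B_{\sqrt r}}\mathcal M^2\le CL^{n+1}r^{\sigma/2}$. For radii below $\sqrt r$ this follows from the maximal theorem in $B_{2\sqrt r}$ and \eqref{mor}, and for larger radii directly from \eqref{mor}. Since $r=e^{-L}$, we conclude that $\|v\|_{n+1}\le C$. Thus
\[
m_1|(c)_\om|=\Big|\int\rho v\Big|\le\|\rho\|_\g\|v\|_{n+1}\le C .
\]

\smallskip
{\it Step 6. The contradiction.}
Along a subsequence, $\lambda$ converges, and $c/L$, $\mu v$ and $\Phi$ tend to $0$ a.e. By \eqref{ell}, $\rho$ converges a.e.\ to a constant. This constant is $m_1/|\om|=\frac12$, since $\|\rho\|_\g\le C$. By \eqref{mu},
\[
L\mu\to h'(0)\ln\tfrac12>0 .
\]
Thus $\mu\ge1/(CL)$. By \eqref{sign} and \eqref{glob}, $\mu v\ge-C$. In $B_{r/2}$ we therefore have $\theta\ge\frac12Lr^{-\alpha}$, and so $\rho\ge1$ and $\rho\ge\theta^n/C$. Since $H_1'\le0$ and $\Phi$ is constant in $B_{r/2}$,
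\[
-\Delta\theta=-\mu\Delta v\ge\mu^2\rho\ge C^{-1}L^{n-3}r^{-2}\,\theta\qquad\text{in }B_{r/2}.
\]
As $\theta>0$, testing with the first Dirichlet eigenfunction of $B_{r/2}$ gives $C^{-1}L^{n-3}\le4\pi^2$. This is false for large $L$, and Theorem \ref{t2} is proved.\qed

\subsection{Failure of a priori estimates}
The last result shows that, for bounded potentials, the range $\g>\frac43$ cannot be enlarged by an estimate valid for all solutions.

\begin{pro}\label{nobound}
Let $\frac65<\g\le\frac43$, $\om=B_1$, $H_1=0$, $g_1=0$ and $m_2=0$. For some fixed $m_1$ there is a family of data $H_2,g_2$ and of weak solutions with $\rho,c\in L^\infty$ such that $\|H_2\|_{W^{1,\infty}(\R)}+\|g_2\|_\infty$ stays bounded, while $\|\na c\|_2\to\infty$.
\end{pro}

\begin{proof}
Here $3\le n<5$ and $\frac12<\alpha\le1$. Let $U$ be the classical radial Lane-Emden solution of $-\Delta U=(U_+/\g)^n$ in $\R^3$ with $\{U>0\}=B_1$. For small $r$, the function $U_r=r^{-\alpha}U(\cdot/r)$ solves the same equation. The density $\rho_r=((U_r)_+/\g)^n$ has mass $M_r=r^{1-\alpha}M_1\le M_1$.

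Fix a smooth radial $\eta\ge0$ with $\int\eta=1$, supported in $D=\{\frac12<|x|<1\}$. Put
\[
m_1=2M_1,\qquad\rho=\rho_r+(m_1-M_r)\eta,\qquad u=0,\qquad\mu=1 .
\]
Let $c$ be the radial solution of $-\Delta c=\rho_r-M_r\eta$ with $\p_\nu c=0$ and $\int\rho c=0$. Then $c-U_r$ is constant in $B_{1/2}$, and $|\na c|\le C$ in $D$. The interval $c(D)$ has bounded length. Its distance from $c(B_r)$ is $M_r(r^{-1}-2)/(4\pi)$, which tends to infinity as $r\to0$. We can therefore choose $H_2$, bounded in $C^1(\R)$ uniformly in $r$, with
\[
H_2'=0\ \text{ on }c(B_r),\qquad H_2'=1+\frac{M_r}{m_1-M_r}\ \text{ on }c(D).
\]
Then $-\Delta c=\rho w$. The momentum equation holds with $g_2=\na p+\Delta c\,\na c$, which vanishes in $B_{1/2}$ and is uniformly bounded in $D$. Finally,
\[
\int_{B_r}|\na c|^2=r^{1-2\alpha}\int_{B_1}|\na U|^2\to\infty .\qedhere
\]
\end{proof}

\end{document}
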